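# Global Solutions, Long-Time Asymptotics and Breakdown for the (2+1)-Dimensional Nonlinear Schrödinger Equation via Inverse Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for the integrable (2+1)-dimensional nonlinear Schrödinger equation of Calogero, Degasperis and Zakharov is studied for localized data of any size. In the defocusing case every Schwartz datum generates a unique global solution. This solution decays like $|t|^{-1}$ and scatters, and the wave operators are homeomorphisms of the Schwartz space. In the focusing case global existence with scattering in the Schwartz space holds if and only if no horizontal line carries a Zakharov–Shabat eigenvalue or spectral singularity. A single eigenvalue forces breakdown before an explicit time, which yields the sharp threshold $\pi/2$ in $L^\infty_yL^1_x$. Finally, we extend the flow to rough data controlled in this norm, and show that it has no continuous extension to $L^2(\mathbb R^2)$, even for small defocusing data.

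## 1 Introduction

This paper concerns the (2+1)-dimensional nonlinear Schrödinger (NLS) equation

$$
\begin{cases}
iq_t+q_{xy}+Vq=0,\qquad V_x=2\sigma(|q|^2)_y,\\
q(x,y,0)=q_0(x,y),\qquad (x,y)\in\mathbb R^2 .
\end{cases}\tag{1.1}
$$

It is focusing for $\sigma=1$ and defocusing for $\sigma=-1$, and it reduces to the cubic NLS equation for functions of $x+y$. We fix the constant of integration by

$$
V(x,y,t)=\sigma\int_{\mathbb R}\big(\operatorname{sgn}(x-x')+\kappa\big)\,\partial_y|q(x',y,t)|^2\,dx',\tag{1.2}
$$

where $\kappa\in\mathbb R$ is arbitrary. The choices $\kappa=\pm1$ make $V$ vanish at $x=\mp\infty$, and $\kappa=0$ is the Hamiltonian choice. A *solution* on an interval $I$ is a function $q\in C(I;\mathcal S(\mathbb R^2))$ satisfying (1.1)–(1.2) in distributions. The map $q\mapsto q_{xy}+Vq$ is a continuous polynomial on $\mathcal S(\mathbb R^2)$, so solutions are smooth in $t$.

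Equation (1.1) belongs to a class found by Calogero and Degasperis [4], and was derived also by Zakharov [20]. Strachan studied it as a reduction of the self-dual Yang–Mills equations [17]. Myrzakulov, Vijayalakshmi, Nugmanova and Lakshmanan showed that it is gauge equivalent to a (2+1)-dimensional Heisenberg spin model [12]. Its Lax pair is not isospectral. Formally, the reflection coefficient solves a transport equation and the eigenvalues solve a Hopf equation [4]. The latter fact underlies the breaking solitons of Bogoyavlenskii [3], and many explicit solutions are known [12, 13].

Much less is known about the Cauchy problem. System (1.1) is of Zakharov–Schulman type, with hyperbolic dispersion and a degenerate equation for the mean flow $V$. The nonlinearity loses a derivative, and $V$ does not decay in $x$. For related nondegenerate systems with a loss of derivatives, Linares and Ponce [11] and Kenig, Ponce and Vega [9] obtained local solutions for small data. Integrable models with an elliptic mean flow are better understood. Perry [16] found the long-time asymptotics of the defocusing Davey–Stewartson II equation, and Nachman, Regev and Tataru [15] proved global well-posedness and scattering for it in $L^2$. The modified Novikov–Veselov equation was treated recently in [14].

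It is therefore natural to ask which localized data generate global solutions of (1.1), how these solutions behave for large times, and whether there is an $L^2$ theory like that of [15]. To our knowledge these questions have remained open, even in the defocusing case.

We apply the one-dimensional scattering transform on each line $y=\mathrm{const}$. In the absence of discrete spectrum, we prove that it conjugates (1.1) to the shear $(\lambda,y)\mapsto(\lambda,y+2\lambda t)$, which makes the transport law of [4] rigorous. For large $t$ the sheared data concentrate near $\lambda=-y/(2t)$. Rescaling at this point gives a second inverse scattering problem, with the two variables exchanged. Eigenvalues are handled by a different argument: they produce corners in a nonnegative concave function of time.

Let $a_0(\lambda,y)$ and $b_0(\lambda,y)$ be the scattering coefficients (2.2) of the potential $q_0(\cdot,y)$, and set

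$$
\mathcal G=\{q_0\in\mathcal S(\mathbb R^2):\ a_0(\lambda,y)\ne0\text{ for all }\operatorname{Im}\lambda\ge0,\ y\in\mathbb R\}.
$$

If $\sigma=-1$, then $\mathcal G=\mathcal S(\mathbb R^2)$. On $\mathcal G$ we use the transform $\mathcal R_\kappa q_0=b_0e^{-i\kappa\arg a_0}$, constructed in Section 2. Our main results follow.

**Theorem 1.** *For every $q_0\in\mathcal G$ there is a solution $q$ on $\mathbb R$, and it is the only solution on any interval containing $0$. It stays in $\mathcal G$, depends continuously on $(t,q_0)$ in $\mathcal S(\mathbb R^2)$, and is determined by*

$$
(\mathcal R_\kappa q(t))(\lambda,y)=(\mathcal R_\kappa q_0)(\lambda,y+2\lambda t).\tag{1.3}
$$

Write $f^\top(u,v)=f(v,u)$, and normalize the unitary Fourier transform as

$$
\mathcal Ff(X,\xi)=\frac1\pi\iint e^{2i(\xi x-Xy)}f(x,y)\,dx\,dy .
$$

**Theorem 2.** *Let $q_0\in\mathcal G$ and $P_\pm=\mathcal R_{\pm\kappa}^{-1}\big((\mathcal R_\kappa q_0)^\top\big)$. For $\pm t\ge1$ and every $N$,*

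$$
q(x,y,t)=\frac{e^{ixy/t}}{2|t|}P_\pm\Big(\frac x{2t},-\frac y{2t}\Big)+\mathcal O\Big(t^{-2}\Big(1+\frac{|x|+|y|}{|t|}\Big)^{-N}\Big)\tag{1.4}
$$

*uniformly on $\mathbb R^2$. As $t\to\pm\infty$,*

$$
e^{-it\partial_x\partial_y}q(t)\to q_\pm:=\mathcal F^{-1}P_\pm\quad\text{in }\mathcal S(\mathbb R^2).
$$

*The maps $q_0\mapsto q_\pm$ are homeomorphisms from $\mathcal G$ onto $\mathcal F^{-1}\mathcal G$. If $\kappa=0$, then $q_+=q_-$.*

**Remark 1.** In the defocusing case this is asymptotic completeness in the whole Schwartz space. Unlike in the one-dimensional NLS equation [5], no logarithmic phase appears.

The next theorem shows that the restriction to $\mathcal G$ is necessary. Let $\mathcal E$ be the set of $q_0\in\mathcal S(\mathbb R^2)$ such that $a_0(\lambda_*,y_*)=0$ for some $y_*\in\mathbb R$ and $\operatorname{Im}\lambda_*>0$.

**Theorem 3.** *Let $\sigma=1$.*

*(I) No $q_0\in\mathcal E$ generates a solution on $\mathbb R$. If there is a solution on $(-T,T)$ with $T>0$, then*

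$$
T\le\frac1{2\pi\operatorname{Im}\lambda_*}\int_{\mathbb R}\log\frac1{|a_0(\lambda_*,y)|}\,dy<\infty .\tag{1.5}
$$

*For real $q_0$ the same holds for solutions on $[0,T)$ or $(-T,0]$.*

*(II) A Schwartz datum generates a solution on $\mathbb R$ with $e^{-it\partial_x\partial_y}q(t)$ bounded in $\mathcal S(\mathbb R^2)$ if and only if it belongs to $\mathcal G$.*

*(III) The sets $\mathcal G$ and $\mathcal E$ are open, and their union is dense in $\mathcal S(\mathbb R^2)$. The set $\mathcal G$ contains every Schwartz function with $\sup_y\|q_0(\cdot,y)\|_{L^1}<\pi/2$. If $\pi/2$ is replaced by any larger number, this condition admits data in $\mathcal E$.*

**Remark 2.** Consider the focusing equation with $q_0=Ae^{-x^2-y^2}$, $A>0$. For $A<\sqrt\pi/2$ the solution is global and scatters. For $A>\sqrt\pi/2$ a local solution exists, but no solution exists on $[0,\infty)$ or $(-\infty,0]$; see Section 5.3. We do not describe the singularity. On the nowhere dense complement of $\mathcal G\cup\mathcal E$, part (II) rules out global solutions that scatter in $\mathcal S$, but we do not decide global existence itself.

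The norm of $L^\infty_yL^1_x$ is invariant under the two-parameter scaling $q\mapsto c_1q(c_1x,c_2y,c_1c_2t)$ of (1.1). Accordingly, we give the $L^2$ metric to the set

$$
\mathcal X_K=\{q_0\in L^2(\mathbb R^2):\ \operatorname*{ess\,sup}_y\|q_0(\cdot,y)\|_{L^1}\le K\}.
$$

**Theorem 4.** *(I) Let $K<\infty$ if $\sigma=-1$, and $K<\pi/2$ if $\sigma=1$. The solution map on $\mathcal S\cap\mathcal X_K$ has a unique continuous extension $\mathcal X_K\to C_b(\mathbb R;L^2(\mathbb R^2))$, where the target carries the supremum norm. For every $q_0\in\mathcal X_K$ there are $q_\pm\in L^2$ such that*

$$
\|q(t)-e^{it\partial_x\partial_y}q_\pm\|_{L^2}\to0\quad\text{as }t\to\pm\infty .
$$

*(II) Let $\sigma=-1$ and $t\neq0$. The map $q_0\mapsto q(t)$, defined on $\mathcal S(\mathbb R^2)$, has no $L^2$-continuous extension to any neighborhood of $0$ in $L^2(\mathbb R^2)$.*

The paper proceeds as follows. Section 2 sets up the scattering transform. Section 3 derives the evolution of the scattering data and proves Theorem 1. Section 4 contains the long-time analysis. Section 5 proves Theorem 3 and applies it to the spin model, and Section 6 treats rough data. Two auxiliary proofs are given in the appendices.

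**Remark 3 (Notation).** We write $J=\operatorname{diag}(1,-1)$, $D=\partial_t-2\lambda\partial_y$ and $m(y,t)=\int|q(x,y,t)|^2dx$. A map between open subsets of Fréchet spaces is *smooth* if all its iterated real directional derivatives exist and are jointly continuous. The chain rule holds for such maps [8].

## 2 Direct and inverse scattering on horizontal lines

We first collect the facts we need about the Zakharov–Shabat system, and then add the parameter $y$. For $p\in L^1(\mathbb R)$ and $\lambda\in\mathbb R$, let $\mathbf\Phi$ solve

$$
\mathbf\Phi_x=(-i\lambda J+\mathbf Q)\mathbf\Phi,\qquad 
\mathbf Q=\begin{pmatrix}0&p\\-\sigma\bar p&0\end{pmatrix},\qquad 
\lim_{x\to-\infty}e^{i\lambda xJ}\mathbf\Phi=\mathbb I .\tag{2.1}
$$

The scattering matrix is

$$
\mathbf S(\lambda)=\lim_{x\to+\infty}e^{i\lambda xJ}\mathbf\Phi=\begin{pmatrix}a&b\\-\sigma\bar b&\bar a\end{pmatrix},\qquad |a|^2+\sigma|b|^2=1 .\tag{2.2}
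$$

Iterating the Volterra equation gives

$$
\begin{aligned}
a&=1+\sum_{n\ge1}(-\sigma)^n\!\!\int_{x_1>\dots>x_{2n}}\!\!p(x_1)\bar p(x_2)\cdots\bar p(x_{2n})\,e^{2i\lambda(x_1-x_2+\dots-x_{2n})}dx,\\
b&=\sum_{n\ge0}(-\sigma)^n\!\!\int_{x_1>\dots>x_{2n+1}}\!\!p(x_1)\bar p(x_2)\cdots p(x_{2n+1})\,e^{2i\lambda(x_1-x_2+\dots+x_{2n+1})}dx .
\end{aligned}\tag{2.3}
$$

Thus $|b|\le\sinh\|p\|_{L^1}$. The function $a$ is holomorphic in $\mathbb C_+$, continuous on $\overline{\mathbb C_+}\cup\{\infty\}$, and $a(\infty)=1$. It depends real-analytically on $p\in L^1$ in the supremum norm. Keeping only the constraints $x_{2j-1}>x_{2j}$ and using Young's inequality, we also get

$$
|a(\lambda)-1|\le\sum_{n\ge1}\Big(\frac{\|p\|_{L^2}^2}{2\operatorname{Im}\lambda}\Big)^n .\tag{2.4}
$$

Define

$$
G=\{p\in\mathcal S(\mathbb R):a\ne0\text{ on }\overline{\mathbb C_+}\},\qquad B=\{b\in\mathcal S(\mathbb R):\sigma|b|^2<1\text{ on }\mathbb R\}.
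$$

The following is the classical inverse scattering theory without discrete spectrum; see [6, Part One, Chapters I–II] and [1, 21].

**Proposition 2.1.** *If $\sigma=-1$, then $G=\mathcal S(\mathbb R)$. For either sign, $p\mapsto b$ is a bijection from $G$ onto $B$, and the following hold for $p\in G$.*

*(I) With $\ell=\log(1-\sigma|b|^2)$, we have $a=e^{\ell/2+i\alpha}$ on $\mathbb R$, where*

$$
\alpha(\lambda)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{\ell(s)}{\lambda-s}\,ds,\qquad \int\ell\,d\lambda=-\pi\sigma\|p\|_{L^2}^2 .\tag{2.5}
$$

*(II) Write $r=b/\bar a=\int F(s)e^{2i\lambda s}ds$. Let $F_x(s)=F(x+s)$ for $s>0$, and let $H_x$ be the operator on $L^2(\mathbb R_+)$ with kernel $F(x+s+s')$. Then*

$$
p(x)=F(x)-\sigma\big\langle H_x^*(1+\sigma H_xH_x^*)^{-1}F_x,\overline{F_x}\big\rangle,\tag{2.6}
$$

$$
\int_x^\infty|p|^2=\big\langle(1+\sigma H_xH_x^*)^{-1}F_x,F_x\big\rangle .\tag{2.7}
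$$

Here $\langle f,g\rangle=\int_0^\infty f\bar g$. Formulas (2.6)–(2.7) are the boundary values of the two components of the solution of the Gelfand–Levitan–Marchenko system. Since $H_x$ is a Hankel operator with symbol $re^{-2i\lambda x}$,

$$
\|H_x\|\le\|r\|_{L^\infty},\qquad\|(1+\sigma H_xH_x^*)^{-1}\|\le1+\|b\|_{L^\infty}^2 .\tag{2.8}
$$

For $p\in G$ we put $\mathcal R_\kappa p=be^{-i\kappa\alpha}$. On functions of two variables, $\mathcal R_\kappa$ always acts in the first variable. Let $\mathcal B=\{\rho\in\mathcal S(\mathbb R^2):\sigma|\rho|^2<1\}$.

**Proposition 2.2.** *(I) The sets $G$ and $B$ are open, and $\mathcal R_\kappa:G\to B$ is a smooth bijection with smooth inverse.*

*(II) The sets $\mathcal G$ and $\mathcal B$ are open, and $\mathcal R_\kappa:\mathcal G\to\mathcal B$ is a homeomorphism. Both it and its inverse take smooth curves to smooth curves.*

The proof is in Appendix A. We shall also use the affine symmetries of the transform.

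**Lemma 1.** *Let $p\in G$, $\xi\in\mathbb R$ and $\tau\in\mathbb R\setminus\{0\}$. Then $\tilde p(x)=e^{-2i\xi x}|\tau|p(\tau x)$ belongs to $G$, and*

$$
(\mathcal R_\kappa\tilde p)(\lambda)=(\mathcal R_{\kappa\operatorname{sgn}\tau}\,p)\Big(\frac{\lambda-\xi}\tau\Big).
$$

*Proof.* For $\tau>0$, a change of variables in (2.3) shows that $a$ and $b$ are composed with $\lambda\mapsto(\lambda-\xi)/\tau$. For the reflection $p(-x)$, reverse the order of the variables in (2.3). The new coefficients are $\overline{a(-\bar\lambda)}$ and $b(-\lambda)$, and by (2.5) the new phase is $-\alpha(-\lambda)$. ∎

## 3 Evolution of the scattering data

In this section we compute the time dependence of $\mathbf S$ along an arbitrary smooth curve of potentials. Keeping the error term lets us prove existence and uniqueness from the same identity.

**Lemma 2.** *Let $q\in C^\infty(I;\mathcal S(\mathbb R^2))$, define $V$ by (1.2), and put $E=q_t-iq_{xy}-iVq$. Let $a,b$ be the coefficients of $q(\cdot,y,t)$. For real $\lambda$,*

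$$
Da-i\sigma m_ya=da[E],\qquad Db-i\kappa\sigma m_yb=db[E],\tag{3.1}
$$

*where the right sides are the derivatives of $a$ and $b$ at $q(\cdot,y,t)$ in the direction $E(\cdot,y,t)$.*

*Proof.* Put $\mathbf U=-i\lambda J+\mathbf Q$ and $\mathbf W=\frac i2VJ+iJ\mathbf Q_y$. Using $J\mathbf Q=-\mathbf QJ$, $\mathbf Q^2=-\sigma|q|^2\mathbb I$ and $V_x=2\sigma(|q|^2)_y$, we find

$$
D\mathbf U-\mathbf W_x+[\mathbf U,\mathbf W]=\mathbf Q_t-iJ\mathbf Q_{xy}-iVJ\mathbf Q=\begin{pmatrix}0&E\\-\sigma\bar E&0\end{pmatrix}=:\mathbf E .
$$

Consequently

$$
\partial_x\big(\mathbf\Phi^{-1}(D\mathbf\Phi-\mathbf W\mathbf\Phi)\big)=\mathbf\Phi^{-1}\mathbf E\mathbf\Phi .
$$

As $x\to\pm\infty$ we have $\mathbf W\to\frac i2V_\pm J$, where $V_\pm=\sigma(\kappa\pm1)m_y$. Integration in $x$ therefore gives

$$
D\mathbf S-\tfrac i2\big(V_+J\mathbf S-V_-\mathbf SJ\big)=\mathbf S\int_{\mathbb R}\mathbf\Phi^{-1}\mathbf E\mathbf\Phi\,dx .
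$$

By variation of constants the right side is $d\mathbf S[E]$. The first row of this identity is (3.1). ∎

*Proof of Theorem 1.* Let $\rho_0=\mathcal R_\kappa q_0$. Then $\rho(\lambda,y,t)=\rho_0(\lambda,y+2\lambda t)$ is a smooth curve in $\mathcal B$. By Proposition 2.2, $q=\mathcal R_\kappa^{-1}\rho$ is a smooth curve in $\mathcal G$ and is continuous in $(t,q_0)$.

Since $|b|=|\rho|$, we have $\ell_t(s)=2s\,\ell_y(s)$. Hence (2.5) gives

$$
D\alpha=\frac1{2\pi}\int\frac{(2s-2\lambda)\ell_y(s)}{\lambda-s}\,ds=-\frac1\pi\,\partial_y\!\int\ell\,ds=\sigma m_y .
$$

From $b=\rho e^{i\kappa\alpha}$ and $D\rho=0$ we obtain $Db=i\kappa\sigma m_yb$. Lemma 2 now says that $db[E]=0$. The derivative $db=d\mathcal R_0$ is injective on $\mathcal S(\mathbb R)$ by Proposition 2.2(I) and the chain rule. Thus $E=0$, and $q$ is a solution.

Conversely, let $q$ be any solution with datum $q_0\in\mathcal G$. By Lemma 2,

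$$
Da=i\sigma m_ya,\qquad Db=i\kappa\sigma m_yb\qquad(\lambda\in\mathbb R).\tag{3.2}
$$

So $|a(\lambda,y,t)|=|a_0(\lambda,y+2\lambda t)|>0$ for real $\lambda$. By the argument principle, the number of zeros of $a(\cdot,y,t)$ in $\mathbb C_+$ is constant in $t$, and hence is zero. Therefore $q(t)\in\mathcal G$. Now (3.2) gives $D\alpha=\sigma m_y$ and $D(be^{-i\kappa\alpha})=0$. This is (1.3), which determines $q$. ∎

## 4 Long-time asymptotics for the (2+1)-dimensional NLS equation

For large $t$, the data (1.3) on the line at height $y$ are concentrated within distance $\mathcal O(|t|^{-1})$ of $\xi=-y/(2t)$. We rescale at this point. By Lemma 1, the rescaling produces no error.

Define the unitary operators

$$
Z_tP(x,y)=\frac{e^{ixy/t}}{2|t|}P\Big(\frac x{2t},-\frac y{2t}\Big).
$$

The convolution kernel of $e^{it\partial_x\partial_y}$ is $(2\pi|t|)^{-1}e^{ixy/t}$, so that

$$
e^{it\partial_x\partial_y}f=Z_t\mathcal F(e^{ixy/t}f).\tag{4.1}
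$$

**Lemma 3.** *Let $q_0\in\mathcal G$ and $\rho_0=\mathcal R_\kappa q_0$. For $\tau\in\mathbb R$ set*

$$
\rho^\tau(\eta,\xi)=\rho_0(\xi+\tau\eta,\eta),\qquad P_\pm^\tau=\mathcal R_{\pm\kappa}^{-1}\rho^\tau .\tag{4.2}
$$

*Then $\tau\mapsto P^\tau_\pm$ are smooth curves in $\mathcal S(\mathbb R^2)$, $P^0_\pm=P_\pm$, and*

$$
q(t)=Z_tP_\pm^{1/(2t)}\qquad\text{for }\pm t>0 .\tag{4.3}
$$

*Proof.* The curve $\rho^\tau$ is smooth in $\mathcal B$ and $\rho^0=\rho_0^\top$, so the first two assertions follow from Proposition 2.2.

Fix $y$ and $t\neq0$. Put $\tau=1/(2t)$, $\xi=-y/(2t)$ and $\eta=(\lambda-\xi)/\tau$. Then $\eta=y+2\lambda t$, and (1.3) reads

$$
(\mathcal R_\kappa q(t))(\lambda,y)=\rho^\tau\Big(\frac{\lambda-\xi}\tau,\xi\Big).
$$

By Lemma 1, $q(x,y,t)=e^{-2i\xi x}|\tau|P^\tau_\pm(\tau x,\xi)$, which is (4.3). ∎

*Proof of Theorem 2.* Every Schwartz seminorm of $P_\pm^\tau-P_\pm$ is $\mathcal O(|\tau|)$ for $|\tau|\le\frac12$. With (4.3), this proves (1.4). By (4.1) and (4.3),

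$$
e^{-it\partial_x\partial_y}q(t)=e^{-ixy/t}\mathcal F^{-1}P_\pm^{1/(2t)},\tag{4.4}
$$

and the right side tends to $\mathcal F^{-1}P_\pm$ in $\mathcal S(\mathbb R^2)$. Transposition is a homeomorphism of $\mathcal B$. Hence $q_0\mapsto P_\pm$ are homeomorphisms of $\mathcal G$, and they coincide when $\kappa=0$. ∎

Taylor's formula in $\tau$ extends (1.4) to an expansion of any order in powers of $1/t$.

## 5 Breakdown of solutions in the focusing equation

Throughout this section $\sigma=1$. For any solution, (2.2) and the maximum principle give $|a|\le1$ on $\overline{\mathbb C_+}$. The function $Da-im_ya$ is holomorphic for $\lambda\in\mathbb C_+$, continuous up to $\mathbb R$, and zero on $\mathbb R$ by Lemma 2. Therefore

$$
(\partial_t-2\lambda\partial_y)a=im_ya\qquad\text{for }\operatorname{Im}\lambda\ge0 .\tag{5.1}
$$

For nonreal $\lambda$ this is a $\bar\partial$-equation in the $(y,t)$-plane. The first two parts of Theorem 3 both follow from it.

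### 5.1 Eigenvalues and the life span

The following argument is a version of Jensen's formula on a strip.

*Proof of Theorem 3(I).* Suppose that a solution exists on $(-T,T)$. Write $\nu=\operatorname{Im}\lambda_*$ and introduce the complex coordinate

$$
\zeta=u+iv=y+2\lambda_*t,\qquad |v|<2\nu T .
$$

Then $\partial_y=\partial_u$ and $\partial_t-2\lambda_*\partial_y=-4i\nu\bar\partial$. So $f=a(\lambda_*,y,t)$ satisfies

$$
\bar\partial f=-\frac{m_u}{4\nu}f .
$$

On any disc compactly contained in the strip, choose a smooth $w$ with $\bar\partial w=-m_u/(4\nu)$. Then $e^{-w}f$ is holomorphic there.

The functions $f-1$ and $m$ decrease rapidly in $u$, locally uniformly in $v$. Hence the zeros $\zeta_j=u_j+iv_j$ of $f$ are isolated and have finite orders $n_j\ge1$. Only finitely many lie over each compact interval of $v$. Since $m$ is real, $\Delta\operatorname{Re}w=\operatorname{Re}(4\partial\bar\partial w)=-m_{uu}/(2\nu)$. We conclude that

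$$
\Delta\log|f|=-\frac{m_{uu}}{2\nu}+2\pi\sum_jn_j\delta_{\zeta_j}.\tag{5.2}
$$

Define

$$
L(v)=-\int_{\mathbb R}\log|f(u+iv)|\,du .
$$

The singularities of the integrand are logarithmic, so $L$ is finite and continuous. Also $L\ge0$, because $|f|\le1$.

Test (5.2) against $\varphi(v)\chi(u/R)$, where $\varphi,\chi\in C_c^\infty$ and $\chi=1$ near $0$, and let $R\to\infty$. The terms with $u$-derivatives disappear, leaving

$$
L''=-2\pi\sum_jn_j\delta_{v_j}\le-2\pi\delta_0 .
$$

The inequality holds because $\zeta=y_*$ is a zero. Thus $L(v)+\pi|v|$ is concave, and

$$
2\pi|v|\le L(v)+L(-v)+2\pi|v|\le2L(0)\qquad\text{for }|v|<2\nu T .
$$

This is (1.5).

If $q_0$ is real, a solution on $[0,T)$ or $(-T,0]$ extends to $(-T,T)$ by $q(-t)=\overline{q(t)}$. This proves the last assertion. ∎

**Remark 4.** The proof shows that no solution exists on any open interval around $0$ if $a_0(\lambda_*,\cdot)$ has a non-isolated zero. This happens when $q_0(\cdot,y)$ has an eigenvalue and is independent of $y$ on some interval.

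### 5.2 Spectral singularities and scattering

*Proof of Theorem 3(II).* Data in $\mathcal G$ have the stated property by Theorems 1 and 2. Conversely, let $q$ be a solution on $\mathbb R$ with $e^{-it\partial_x\partial_y}q(t)$ bounded in $\mathcal S$.

By (4.1), for $|t|\ge1$ we have $m(y,t)=(2|t|)^{-1}M_t(-y/(2t))$, where $M_t$ is bounded in $\mathcal S(\mathbb R)$. Hence $\sup_ym(y,t)\to0$ as $|t|\to\infty$, and $\int m\,dy$ is bounded. Write $\hat m(k,t)=\int e^{-iky}m\,dy$. Then $\int|k\hat m(k,t)|\,dk=\mathcal O(t^{-2})$ for $|t|\geq1$, and so

$$
C_0:=\frac1{2\pi}\iint_{\mathbb R^2}|k\,\hat m(k,t)|\,dk\,dt<\infty .
$$

Part (I), applied at each time, shows that $a(\lambda,y,t)\ne0$ for $\lambda\in\mathbb C_+$. Let $w=\log a$, with $w\to0$ as $\lambda\to i\infty$. Fix $\lambda$ with $\nu=\operatorname{Im}\lambda>0$. Then $w$ is smooth in $t$ with values in $\mathcal S(\mathbb R_y)$. By (2.4), $|w|\le m/\nu$ for all large $|t|$. Hence $\hat w(k,t)$ is bounded.

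Equation (5.1) becomes $Dw=im_y$, that is,

$$
\partial_t\big(e^{-2i\lambda kt}\hat w\big)=-k\,e^{-2i\lambda kt}\hat m .
$$

Since $|e^{-2i\lambda kt}|=e^{2\nu kt}$, integration over the half-line $kt<0$ gives

$$
|\hat w(k,0)|\le\int_{\mathbb R}|k\,\hat m(k,t)|\,dt\qquad(k\neq0).
$$

Fourier inversion yields $|w(\lambda,y,0)|\le C_0$, independently of $\lambda$ and $y$. Therefore $|a_0|\ge e^{-C_0}$ for $\lambda\in\mathbb C_+$, and by continuity for $\lambda\in\mathbb R$. Thus $q_0\in\mathcal G$. ∎

### 5.3 The sharp threshold

The role of the constant $\pi/2$ for the Zakharov–Shabat system was established by Klaus and Shaw [10]. We need the following quantitative form.

**Lemma 4.** *If $\|p\|_{L^1}\le K<\pi/2$, then $\operatorname{Re}a\ge\cos K$ on $\overline{\mathbb C_+}$ and $|b|\le\sin K$ on $\mathbb R$. If $p$ is real and $\pi/2<\int p<3\pi/2$, then $a$ has a zero in $\mathbb C_+$.*

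*Proof.* For real $\lambda$, the first column of $e^{i\lambda xJ}\mathbf\Phi$ moves on the unit sphere of $\mathbb C^2$ with speed $|p(x)|$, starting from $(1,0)^\top$. Hence $\operatorname{Re}a\ge\cos K$ on $\mathbb R$. The first assertion follows from the maximum principle and (2.2).

For real $p$, the function $a(is)$ is real for $s\ge0$. It equals $\cos\int p<0$ at $s=0$ and tends to $1$, so it has a zero. ∎

*Proof of Theorem 3(III).* The assertions about $\pi/2$ follow from Lemma 4. The set $\mathcal G$ is open by Proposition 2.2, and $\mathcal E$ is open by Hurwitz's theorem.

For density, it suffices to approximate a function $q_0\in C_c^\infty\setminus(\mathcal G\cup\mathcal E)$ by elements of $\mathcal E$. For some $y_0$, the entire function $a_0(\cdot,y_0)$ has a real zero $\lambda_0$, of some order $n$. Choose $h\in C_c^\infty(\mathbb R^2)$, supported to the right of $\operatorname{supp}q_0$, with $\int h(x,y_0)e^{2i\lambda_0x}dx=1$.

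For $z\in\mathbb C$ we have $\mathbf S[q_0+zh]=\mathbf S[zh]\,\mathbf S[q_0]$ on the line $y=y_0$. So the new coefficient is

$$
a_z(\lambda)=a_0(\lambda,y_0)+z\,c(\lambda)+\mathcal O(|z|^2),
$$

locally uniformly in $\lambda\in\mathbb C$, where $c$ is entire and $|c(\lambda_0)|=|b_0(\lambda_0,y_0)|=1$.

Take $z=-a_0(\lambda_0+i\varepsilon,y_0)/c(\lambda_0)$. As $\varepsilon\downarrow0$, the functions $\varepsilon^{-n}a_z(\lambda_0+\varepsilon s)$ converge locally uniformly to a nonzero multiple of $s^n-i^n$. By Hurwitz's theorem they have a zero near $s=i$. Thus $q_0+zh\in\mathcal E$, while $z\to0$. ∎

We can now justify Remark 2. The Gaussian has $\sup_y\|q_0(\cdot,y)\|_{L^1}=A\sqrt\pi$. A smooth nonnegative single-hump potential with integral larger than $\pi/2$ has an eigenvalue [10]. So $q_0\in\mathcal G$ for $A<\sqrt\pi/2$, and $q_0\in\mathcal E$ for $A>\sqrt\pi/2$. A local solution is constructed in Appendix B.

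### 5.4 Application to the spin model

The spin model of [12] is

$$
\mathbf s_t=(\mathbf s\times\mathbf s_y+u\,\mathbf s)_x,\qquad u=-\int_{-\infty}^x\mathbf s\cdot(\mathbf s_x\times\mathbf s_y)\,dx',\qquad|\mathbf s|=1 .\tag{5.3}
$$

**Corollary 1.** *Let $\mathbf s$ solve (5.3), with $\mathbf s-\mathbf s_\infty\in C^\infty(\mathbb R;\mathcal S(\mathbb R^2))$ for a constant vector $\mathbf s_\infty$. Then $\mathbf s(\cdot,0)$ has degree zero. Hence no topologically nontrivial datum has a global solution in this class.*

*Proof.* We first recall the gauge transformation of [12], keeping track of the boundary conditions. After a rotation, $\mathbf s_\infty=(0,0,-1)$. Let $\mathbf M=-\mathbf s\cdot\vec\sigma$, where $\vec\sigma$ denotes the Pauli matrices. Then $\mathbf M^2=\mathbb I$, $\mathbf M\to J$ at infinity, and (5.3) reads

$$
\mathbf M_t=2i\mathbf A_x,\qquad\mathbf A=\tfrac12\mathbf M\mathbf M_y-\tfrac i2u\mathbf M .
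$$

Let $g\in SU(2)$ solve $g_x=\frac12g\mathbf M\mathbf M_x$, with $g\to\mathbb I$ as $x\to-\infty$. Then $\mathbf M=g^{-1}Jg$. The matrix $\mathbf Q=g_xg^{-1}$ has the form (2.1), with an entry $q\in C^\infty(\mathbb R;\mathcal S(\mathbb R^2))$.

We have $[\mathbf M,g^{-1}g_y]=\mathbf M_y=[\mathbf M,\mathbf A]$, so $g^{-1}g_y-\mathbf A=ic\mathbf M$ for a real function $c$. Both $(g^{-1}g_y)_x=g^{-1}\mathbf Q_yg$ and $\mathbf A_x$ anticommute with $\mathbf M$, which forces $c_x=0$. Letting $x\to-\infty$ gives $c=0$.

The equation for $\mathbf M$ now becomes $[J,g_tg^{-1}]=2i\mathbf Q_y$. Thus $g_tg^{-1}=\frac i2VJ+iJ\mathbf Q_y$, with a real function $V$ vanishing at $x=-\infty$. The identity $g_{xt}=g_{tx}$ is then (1.1)–(1.2) with $\sigma=\kappa=1$. By Theorem 3(I), $a_0$ has no zeros with $\operatorname{Im}\lambda>0$.

At $t=0$, the matrix $g(+\infty,y)$ is the scattering matrix at $\lambda=0$. It commutes with $J$, so $|a_0(0,y)|=1$. The loops $y\mapsto a_0(is,y)$, $0\le s\le\infty$, contract $a_0(0,\cdot)$ in $\mathbb C\setminus\{0\}$. Therefore $g(+\infty,y)=e^{i\vartheta(y)J}$ with $\vartheta$ continuous and $\vartheta(\pm\infty)=0$.

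Let $\omega(x)$ be a smooth step from $0$ to $1$. Then $e^{-i\omega(x)\vartheta(y)J}g$ is a lift of $\mathbf M$ to $SU(2)$ that tends to $\mathbb I$ at infinity. Since $\pi_2(SU(2))=0$, the degree vanishes. ∎

## 6 Square-integrable initial data

The shear in (1.3) preserves both the $L^2$ and the $L^\infty$ norm of the scattering data. We show that the two norms together control the inverse transform, and that continuity fails when the second is not controlled.

### 6.1 Extension of the flow

For $d=1,2$, let $Y_M(\mathbb R^d)=\{\rho\in L^2(\mathbb R^d):|\rho|\le M\text{ a.e.}\}$, with the $L^2$ metric. We assume that $M<1$ if $\sigma=1$.

**Lemma 5.** *(I) Let $K$ be as in Theorem 4. Put $M=\sinh K$ if $\sigma=-1$ and $M=\sin K$ if $\sigma=1$. Then $\mathcal R_\kappa$ extends to a Lipschitz map $\mathcal X_K\to Y_M(\mathbb R^2)$.*

*(II) The map $\mathcal R_\kappa^{-1}$ extends to a continuous map $Y_M(\mathbb R^2)\to L^2(\mathbb R^2)$, which acts line by line.*

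*Proof.* Cutting off and mollifying shows that Schwartz functions are dense in $\mathcal X_K$ and in $Y_M$. By (2.5) and the $L^2$ bound for the Hilbert transform, $\ell$ and $\alpha$ are $L^2$-Lipschitz functions of $b\in Y_M(\mathbb R)$. The same then holds for $be^{\pm i\kappa\alpha}$ and for $r=be^{-\ell/2+i\alpha}$.

(I) Let $p,p'\in\mathcal S(\mathbb R)$ have $L^1$ norms at most $K$. The bound $|b|\le M$ follows from (2.3) or Lemma 4.

The $n$-th term of $b-b'$ in (2.3) is a sum of $2n+1$ integrals, each containing one factor $p-p'$ or its conjugate. Apply Plancherel's theorem in the variable of that factor, and Minkowski's inequality in the other $2n$ ordered variables. This gives

$$
\|b-b'\|_{L^2}\le\sqrt\pi\sum_{n\ge0}(2n+1)\frac{(2K)^{2n}}{(2n)!}\,\|p-p'\|_{L^2}.
$$

Squaring and integrating in $y$ proves (I).

(II) We first work on one line. Let $\rho_n\in\mathcal S\cap Y_M(\mathbb R)$ converge in $L^2$, and put $p_n=\mathcal R_\kappa^{-1}\rho_n$. The corresponding $r_n$ are uniformly bounded and converge in $L^2$. Hence $F_n$ converges in $L^2$, and $H_{n,x}$ and $H_{n,x}^*$ converge strongly for each $x$. By (2.8), the inverses in (2.6) are uniformly bounded and converge strongly.

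It follows from (2.6) that $p_n-F_n$ converges pointwise and boundedly. So $p_n$ converges in $L^2_{\rm loc}$. By (2.7)–(2.8),

$$
\int_x^\infty|p_n|^2\le(1+M^2)\int_x^\infty|F_n|^2,
$$

which is small uniformly in $n$ as $x\to+\infty$. Reflection, through Lemma 1, gives the same conclusion at $-\infty$. Thus $p_n$ converges in $L^2$.

This proves that $\mathcal R_\kappa^{-1}$ extends continuously to $Y_M(\mathbb R)$. By (2.5), $\|\mathcal R_\kappa^{-1}\rho\|_{L^2}\le C_M\|\rho\|_{L^2}$.

Finally, a convergent sequence in $Y_M(\mathbb R^2)$ has a subsequence that converges in $L^2(\mathbb R)$ on almost every line, with line norms dominated by a function in $L^2(dy)$. Dominated convergence completes the proof. ∎

*Proof of Theorem 4(I).* Shears act on $L^2(\mathbb R^2)$ as a strongly continuous group of isometries preserving $Y_M$. By Lemma 5, formulas (1.3) and (4.2) therefore define jointly continuous maps

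$$
(t,q_0)\mapsto q(t),\qquad(\tau,q_0)\mapsto P_\pm^\tau
$$

from $\mathbb R\times\mathcal X_K$ to $L^2(\mathbb R^2)$. Identities (4.3) and (4.4) persist by density.

Use the first map for $|t|\le1$, and the second for $|t|\ge1$, where $|\tau|\le\frac12$. Both parameter intervals are compact and $Z_t$ is unitary. So $q(t)$ is bounded, and continuous in $q_0$ uniformly in $t\in\mathbb R$. Finally, the right side of (4.4) converges in $L^2$ to $q_\pm=\mathcal F^{-1}P_\pm^0$. ∎

### 6.2 Failure of continuity in $L^2$

Let $\sigma=-1$. The one-dimensional scattering transform is not injective on $L^2(\mathbb R)$. This phenomenon goes back to Volberg and Yuditskii [19]; see Tao and Thiele [18] and, for Dirac operators, Bessonov and Denisov [2, Example 6.1]. Its source is a real pole of $b$.

We shall place such a pole along the line $y=0$. At time zero it affects only one horizontal line, but after the shear it affects a whole interval of them. We need the following form of the one-dimensional phenomenon.

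**Lemma 6.** *Let $g\in C_c^\infty(\mathbb R)$ be real with $g(0)\ne0$. Let $p^\pm_\varepsilon\in\mathcal S(\mathbb R)$ have coefficient $b=g(\lambda)/(\lambda\pm i\varepsilon)$. There is no sequence $\varepsilon\downarrow0$ along which $p^+_\varepsilon$ and $p^-_\varepsilon$ have a common limit in $L^2$.*

*Proof.* For both signs, (2.5) gives

$$
a=\frac{\lambda+i}{\lambda+i\varepsilon}\,c_\varepsilon(\lambda),\qquad 
c_\varepsilon(\lambda)=\exp\Big(\frac1{2\pi i}\int\log\frac{s^2+\varepsilon^2+g(s)^2}{s^2+1}\,\frac{ds}{s-\lambda-i0}\Big).
$$

The logarithm converges in every Sobolev space as $\varepsilon\to0$. Hence the reflection coefficient of $p_\varepsilon^-$, namely

$$
r_\varepsilon=\frac g{(\lambda-i)\bar c_\varepsilon},
$$

converges in $C_c^\infty$ to a function $r_0$ with $|r_0|^2=g^2/(\lambda^2+g^2)$.

Let $H_x$ be the Hankel operator associated with $r_0$. It is compact and $|r_0|<1$ almost everywhere, so $\|H_x\|<1$. This norm is nonincreasing in $x$. Thus the inverses in (2.6) are uniformly bounded for small $\varepsilon$ on each half-line $[x_0,\infty)$. It follows that $p^-_\varepsilon$ converges in the Schwartz topology of every such half-line. By reflection, $p^+_\varepsilon$ converges in the Schwartz topology of every half-line $(-\infty,x_0]$. A common $L^2$ limit $p$ would therefore belong to $\mathcal S(\mathbb R)$.

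We show that the reflection coefficient $r[p]$ would equal $r_0$. Split a potential $f\in\mathcal S(\mathbb R)$ at $x=-R$ into a left part $f_1$ and a right part $f_2$. From $\mathbf S=\mathbf S_2\mathbf S_1$ and $|a_2|^2-|b_2|^2=1$ we obtain

$$
|r[f]-r[f_2]|=\frac{|r[f_1]|}{|a_2|\,|\bar a_2+\bar b_2\,r[f_1]|}\le2|r[f_1]| .
$$

Also $|r[f_1]|^2\le\log|a_1|^2$. By (2.5), approximation and Fatou's lemma, the integral of $\log|a_1|^2$ is at most $\pi\|f_1\|_{L^2}^2$. Hence

$$
\|r[f]-r[f\mathbf 1_{x>-R}]\|_{L^2}\le2\sqrt\pi\,\|f\|_{L^2(-\infty,-R)} .
$$

Apply this to $p_\varepsilon^-$ and to $p$. The right parts converge in $L^1$, so their reflection coefficients converge uniformly. Fatou's lemma gives

$$
\|r_0-r[p]\|_{L^2}\le4\sqrt\pi\,\|p\|_{L^2(-\infty,-R)}\qquad\text{for every }R .
$$

Thus the continuous functions $r_0$ and $r[p]$ coincide. This is impossible, because $|r[p](0)|<1=|r_0(0)|$. ∎

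*Proof of Theorem 4(II).* Fix $t\ne0$ and a real $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)\ne0$. Put

$$
\beta_\varepsilon^\pm(\lambda,\eta)=\frac{\chi(\lambda)\chi(\eta)}{\eta\pm i\varepsilon}.
$$

Let $q_\varepsilon^\pm$ be the global solutions whose $b$-coefficients at time $t$ are $\beta^\pm_\varepsilon(\lambda,y+2\lambda t)$. At that time the two solutions have the same functions $\ell_\varepsilon$ and $\alpha_\varepsilon$. By dominated convergence $\ell_\varepsilon$ converges in $L^2(\mathbb R^2)$, and hence so does $\alpha_\varepsilon$. By (1.3),

$$
\mathcal R_\kappa q^\pm_\varepsilon(0)=\beta_\varepsilon^\pm(\lambda,y)\,e^{-i\kappa\alpha_\varepsilon(\lambda,\,y-2\lambda t)} .
$$

On $\{|y|>\delta\}$ these functions are uniformly bounded and have a common $L^2$ limit. By Lemma 5(II), the data $q_\varepsilon^\pm(0)$ also have a common $L^2$ limit there. On the remaining strip, (2.5) gives

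$$
\iint_{|y|\le\delta}|q_\varepsilon^\pm(0)|^2\,dx\,dy\le\frac1\pi\iint_{|y|\le\delta}\log\Big(1+\frac{\chi(\lambda)^2\chi(y)^2}{y^2}\Big)d\lambda\,dy,
$$

which tends to $0$ with $\delta$. So $q_\varepsilon^\pm(0)$ have a common limit in $L^2(\mathbb R^2)$. The same bound with $\delta=\infty$ shows that their norms become uniformly small when $\chi$ is multiplied by a small constant.

Suppose that a continuous extension exists. Then $q_\varepsilon^\pm(t)$ have a common limit in $L^2(\mathbb R^2)$. Along a subsequence, they have a common limit in $L^2(\mathbb R)$ on almost every line.

Choose such a line with $\chi(\xi)\ne0$, where $\xi=-y/(2t)$. After multiplication of the potentials by $e^{2i\xi x}$, their $b$-coefficients are

$$
\frac{g(\lambda)}{\lambda\pm i\varepsilon/(2t)},\qquad g(\lambda)=\frac{\chi(\lambda+\xi)\chi(2t\lambda)}{2t}.
$$

Since $g(0)\ne0$, this contradicts Lemma 6. ∎

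## Appendix A

Here we prove Proposition 2.2.

*Proof of (I).* The set $B$ is clearly open, and $G$ is open because $a$ depends continuously on $p$ in the supremum norm.

*The direct map.* By (2.3), $b(\lambda)=\sum_n(-\sigma)^n\int B_n(s)e^{2i\lambda s}ds$, where $B_0=p$ and

$$
B_n(s)=\int_{\Gamma_n}p(s+w_1)\bar p(s+w_2)\cdots p(s+w_{2n+1})\,dw_1\cdots dw_{2n}.
$$

Here $\Gamma_n=\{w_1>\dots>w_{2n+1},\ w_1-w_2+\dots+w_{2n+1}=0\}$. The norms

$$
\|p\|_N=\sum_{j\le N}\|(1+|x|)^Np^{(j)}\|_{L^1}
$$

define the topology of $\mathcal S(\mathbb R)$. On $\Gamma_n$ we have $1+|s|\le\prod_j(1+|s+w_j|)$, so Leibniz's rule gives

$$
\|B_n\|_N\le(N+1)(2n+1)^N\frac{\|p\|_N^{2n+1}}{(2n+1)!}.
$$

The bound remains true when $p$ and $\bar p$ are independent functions and $\|p\|_N$ is the sum of their norms. The series is therefore real-analytic for each of these norms, and $p\mapsto b$ is smooth on $\mathcal S(\mathbb R)$.

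*The phase.* The map $b\mapsto\ell$ is smooth from $B$ to $\mathcal S$. The Hilbert transform maps $\mathcal S$ continuously into $C_b^\infty$. Hence $b\mapsto be^{-i\kappa\alpha}$ and $b\mapsto r=be^{-\ell/2+i\alpha}$ are smooth maps into $\mathcal S$. The first preserves $|b|$, so its inverse is obtained by replacing $\kappa$ with $-\kappa$.

*The inverse map.* Differentiate the second term of (2.6) any number of times in $x$ and in $r$. The result is a finite sum of terms $\langle Tf_x,\overline{g_x}\rangle$, where $f$ and $g$ are derivatives of $F$ or of its increments. The operator $T$ is a product of copies of $(1+\sigma H_xH_x^*)^{-1}$ and of Hankel operators, or their adjoints, whose kernels are such derivatives.

By (2.8), $\|T\|$ is bounded in terms of Schwartz seminorms, uniformly in $x$ and locally uniformly in $r$. For $x\ge-1$ and every $N$, $\|f_x\|_{L^2(\mathbb R_+)}$ is at most $(1+|x|)^{-N}$ times a Schwartz seminorm of $f$. These bounds and Taylor's formula show that $b\mapsto p|_{[-1,\infty)}$ is smooth with values in the Schwartz space of the half-line. By Lemma 1 the same holds on $(-\infty,1]$, and a partition of unity finishes the proof. ∎

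*Proof of (II).* Let $\Psi:O\to\mathcal S(\mathbb R)$ be either $\mathcal R_\kappa$ on $O=G$ or its inverse on $O=B$. It is smooth and $\Psi(0)=0$.

Let $I$ be a compact interval, and let $f\in C^\infty(I;\mathcal S(\mathbb R^2))$ have all its sections $f(\cdot,y,t)$ in $O$. These sections, together with $0$, form a compact subset $C$ of $O$. In particular, $\mathcal G$ and $\mathcal B$ are open.

The derivative $d^k\Psi$ is jointly continuous and multilinear in the increments. So for $k\ge1$ and any $N$, there are $N'$ and a neighborhood of $C$ on which

$$
\|d^k\Psi(h)[h_1,\dots,h_k]\|_N\le\mathrm{const}\cdot\|h_1\|_{N'}\cdots\|h_k\|_{N'} .
$$

By the chain rule, every $(y,t)$-derivative of positive order of $\Psi(f(\cdot,y,t))$ decreases rapidly in $y$, in each norm $\|\cdot\|_N$. The function itself tends to $0$ as $y\to\pm\infty$, so integration in $y$ gives its rapid decrease. Thus $\Psi(f)\in C^\infty(I;\mathcal S(\mathbb R^2))$.

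If $f_n\to f$, these bounds are uniform for large $n$, and all derivatives of $\Psi(f_n)$ converge locally uniformly in $y$. This proves continuity. ∎

## Appendix B

Here we construct the local solution asserted in Remark 2, for $q_0=Ae^{-x^2-y^2}$. We use time-dependent analytic norms, a standard device; compare [7].

Let $\tilde q(x,k,t)$ be the Fourier transform in $y$, and write $\langle k\rangle=1+|k|$. For $\Lambda>0$ and $I=[-\Lambda^{-1},\Lambda^{-1}]$, consider the functions $k\mapsto\tilde q(\cdot,k,\cdot)\in C(I;L^2_x)$ with finite norm

$$
\|q\|_\Lambda=\int_{\mathbb R}\langle k\rangle\sup_{t\in I}e^{(1-\Lambda|t|)\langle k\rangle}\|\tilde q(\cdot,k,t)\|_{L^2}\,dk .
$$

The free group acts on $\tilde q(\cdot,k)$ by translations. Hence the free solution has norm

$$
\|q_0\|_*=\int\langle k\rangle e^{\langle k\rangle}\|\tilde q_0(\cdot,k)\|_{L^2}\,dk<\infty .
$$

By (1.2) and the Cauchy–Schwarz inequality,

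$$
\|\widetilde{Vq}(\cdot,k)\|_{L^2}\le C\int_{k_1-k_2+k_3=k}|k_1-k_2|\prod_{j=1}^3\|\tilde q(\cdot,k_j)\|_{L^2}\,dk_1\,dk_2 .
$$

We also have

$$
\langle k\rangle\le\sum_j\langle k_j\rangle,\qquad|k_1-k_2|\le\langle k_1\rangle\langle k_2\rangle,\qquad\Big|\int_0^te^{-\Lambda|t-s|\langle k\rangle}ds\Big|\le\frac1{\Lambda\langle k\rangle}.
$$

So the Duhamel term is a trilinear map of norm at most $C/\Lambda$. For large $\Lambda$, the Duhamel map is a contraction on the ball of radius $4\|q_0\|_*$, for all data near $q_0$ in $\|\cdot\|_*$. Its fixed point has norm at most $2\|q_0\|_*$ and depends smoothly on the datum.

It remains to show that the fixed point $q$ is a Schwartz function. The equation is invariant under

$$
q\mapsto e^{i(k_1x+k_2y-k_1k_2t)}q(x-x_0-k_2t,\;y-y_0-k_1t,\;t).
$$

For small parameters $(x_0,y_0,k_1,k_2)$, the transformed function stays in the same ball. By uniqueness it is the fixed point for the transformed Gaussian. That datum depends smoothly on the parameters in $\|\cdot\|_*$. Hence the transformed solution depends smoothly on them in $C(I;L^\infty_yL^2_x)$.

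Differentiate at zero parameters. We find that every product of the operators $\partial_x$, $\partial_y$, $ix-t\partial_y$ and $iy-t\partial_x$ takes $q$ into $C(I;L^\infty_yL^2_x)$. Therefore $q\in C(I;\mathcal S(\mathbb R^2))$. ∎

## References

[1] R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, *Comm. Pure Appl. Math.* 37 (1984), 39–90.

[2] R. V. Bessonov and S. A. Denisov, Sobolev norms of $L^2$-solutions to NLS, arXiv:2211.07051.

[3] O. I. Bogoyavlenskii, Breaking solitons in 2+1-dimensional integrable equations, *Russian Math. Surveys* 45 (1990), no. 4, 1–86.

[4] F. Calogero and A. Degasperis, Nonlinear evolution equations solvable by the inverse spectral transform. I, *Nuovo Cimento B* 32 (1976), 201–242.

[5] P. Deift and X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, *Comm. Pure Appl. Math.* 56 (2003), 1029–1077.

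[6] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[7] C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, *J. Funct. Anal.* 87 (1989), 359–369.

[8] R. S. Hamilton, The inverse function theorem of Nash and Moser, *Bull. Amer. Math. Soc.* 7 (1982), 65–222.

[9] C. E. Kenig, G. Ponce and L. Vega, On the Zakharov and Zakharov–Schulman systems, *J. Funct. Anal.* 127 (1995), 204–234.

[10] M. Klaus and J. K. Shaw, On the eigenvalues of Zakharov–Shabat systems, *SIAM J. Math. Anal.* 34 (2003), 759–773.

[11] F. Linares and G. Ponce, On the Davey–Stewartson systems, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 10 (1993), 523–548.

[12] R. Myrzakulov, S. Vijayalakshmi, G. N. Nugmanova and M. Lakshmanan, A (2+1) dimensional integrable spin model: geometrical and gauge equivalent counterpart, solitons and localized coherent structures, *Phys. Lett. A* 233 (1997), 391–396.

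[13] R. Myrzakulov, S. Vijayalakshmi, R. N. Syzdykova and M. Lakshmanan, On the simplest (2+1) dimensional integrable spin systems and their equivalent nonlinear Schrödinger equations, *J. Math. Phys.* 39 (1998), 2122–2140.

[14] A. Nachman, P. Perry and D. Tataru, Large data global well-posedness for the modified Novikov–Veselov system, arXiv:2511.21564.

[15] A. Nachman, I. Regev and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey–Stewartson equation and to the inverse boundary value problem of Calderón, *Invent. Math.* 220 (2020), 395–451.

[16] P. A. Perry, Global well-posedness and long-time asymptotics for the defocussing Davey–Stewartson II equation in $H^{1,1}(\mathbb C)$, *J. Spectr. Theory* 6 (2016), 429–481.

[17] I. A. B. Strachan, Some integrable hierarchies in (2+1) dimensions and their twistor description, *J. Math. Phys.* 34 (1993), 243–259.

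[18] T. Tao and C. Thiele, Nonlinear Fourier analysis, arXiv:1201.5129.

[19] A. Volberg and P. Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, *Comm. Math. Phys.* 226 (2002), 567–605.

[20] V. E. Zakharov, The inverse scattering method, in *Solitons* (R. K. Bullough and P. J. Caudrey, eds.), Springer, 1980, 243–285.

[21] X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, *Comm. Pure Appl. Math.* 51 (1998), 697–731.
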